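# Carleman estimates for degenerate parabolic equations with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a global Carleman estimate for $\partial_t-\partial_x(a\,\partial_x)$ on an interval, where $a$ is only measurable and may degenerate at an interior point $x_0$. The sole hypothesis is a Dini condition on $1/a$. It yields observability, with bounded time-dependent potentials, from measurable sets. The hypothesis is also necessary when $|x-x_0|^2/a$ increases away from $x_0$. Without potential, we characterise all coefficients that are observable in every time, and we find coefficients with a finite positive minimal time.

## 1. Introduction

### Setting

Fix $x_0\in(0,1)$ and put $d=|x-x_0|$. Let $a:(0,1)\to(0,\infty)$ be measurable, with
$$\alpha:=1/a\in L^1_{\rm loc}([0,1]\setminus\{x_0\}).$$
The *weak case* is $\alpha\in L^1(0,1)$; it includes nondegenerate coefficients. Otherwise we are in the *strong case*.

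Let $V$ consist of the real $u\in L^2(0,1)$ with $u(0)=u(1)=0$ and $\int a u'^2<\infty$ that are absolutely continuous on $[0,1]$ (weak case) or locally absolutely continuous on $[0,1]\setminus\{x_0\}$ (strong case). Let $-A$ be the self-adjoint operator of the form $\int au'^2$ on $V$, and let $P=\partial_t-A$. The backward operator $\partial_t+A$ reduces to $P$ by reversing time.

For $u\in D(A)$, the flux $v=au'$ lies in $H^1(0,1)$ and $Au=v'$. In the strong case $V$ is stable under multiplication by $\mathbf 1_{(0,x_0)}$, so integration by parts on each side gives
$$\lim_{x\to x_0}v(x)z(x)=0\quad(z\in V),\qquad v(x_0)=0. \tag{1.1}$$

### Known results

Fragnelli and Mugnai [FM1] assume that $a$ is $C^1$ away from $x_0$ and that $(x-x_0)a'\le Ka$ with $K<2$. They also assume that $a$ is Lipschitz if $K\ge1$, and that $a/d^{\vartheta}$ is nondecreasing in $d$ for some $\vartheta>0$. Their main theorem is
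$$\iint\Big(s\Theta\,a u_x^2+s^3\Theta^3\frac{d^2}{a}u^2\Big)G\le C\iint (Pu)^2G+C\sum_{x=0,1}\int_0^Ts\Theta\,(au_x)^2G\,dt, \tag{1.2}$$
with $\Theta=[t(T-t)]^{-4}$ and $G=e^{2s\Theta(t)\psi(x)}$, $\psi<0$. Their memoir [FM2] lowers the regularity to $W^{1,1}$ or $W^{1,\infty}$, but keeps the inequality on $a'$. For nondegenerate $a$, Le Rousseau [LR] proved Carleman estimates for $BV$ coefficients.

For measurable coefficients, null controllability is known for *autonomous* equations, by other methods:

- for $a,1/a\in L^\infty$, by Alessandrini and Escauriaza [AE], and from measurable sets by Apraiz and Escauriaza [ApE];
- for $a,1/a\in L^1$, by Martin, Rosier and Rouchon [MRR];
- for a strong degeneracy at an endpoint with $d/a\in L^p$, $p>1$, by Benoit, Loyer and Rosier [BLR].

For $a=d^K$, Cannarsa, Ferretti and Martinez [CFM] showed that a control on one side of $x_0$ suffices exactly when $K<1$. For the heat equation with bounded potentials, observability from space-time measurable sets is due to Zhu [Z] and to Wang and Zhang [WZ].

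To my knowledge, no Carleman estimate, and no observability result with general bounded time-dependent potentials, was known for arbitrary measurable $a$, even when $1\le a\le2$.

### Results

Set
$$\beta(\delta)=\sup_{0<\delta'\le\delta}\ \delta'\!\int_{\{d>\delta'\}}\alpha\,dx,\qquad \beta_j=\beta(2^{1-j})\quad(j\ge0).$$
Our hypothesis is
$$\sum_j\beta_j<\infty,\qquad\text{equivalently}\qquad\int_0^1\beta(\delta)\frac{d\delta}{\delta}<\infty. \tag{H}$$
It holds if $\alpha\in L^1$, or if $d/a\in L^p$ for some $p>1$. In these cases Hölder's inequality shows that $\beta_j$ decays geometrically. By Fubini's theorem, (H) implies $d/a\in L^1$.

Define
$$n(r)=\sqrt r+\sum_j\min\{(r\beta_j)^{1/2},(r\beta_j)^2\}.$$
Under (H), $n$ is increasing, $rn'\le2n$, and
$$\int_1^\infty n(r)r^{-2}dr\le2+3\sum_j\beta_j<\infty. \tag{1.3}$$
In particular $n(r)=o(r)$.

A pair of locally Lipschitz functions $r,N$ on $(0,T)$ is *$\varepsilon$-admissible* if $r\to\infty$ at both endpoints and
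$$r\ge1/\varepsilon,\qquad N\ge n(r),\qquad \frac{|r'|}r+\frac{|N'|}N\le\varepsilon\frac rN .$$
Such pairs exist for all $\varepsilon,T>0$. Indeed, by (1.3) we may define
$$\int_{r(t)}^\infty n(y)y^{-2}dy=\frac{t(T-t)}s,\qquad N=n(r). \tag{1.4}$$
Then $|r'|/r+|N'|/N\le3(T/s)\,r/N$, and $\min r\to\infty$ as $s\to\infty$.

Throughout, $\omega\subset(0,1)$ is a measurable set of positive measure. In the strong case we require positive measure on each side of $x_0$; this is necessary because the two sides decouple. We use either of the observations
$$\text{(B)}\quad\mathcal O_G(u)=\sum_{x=0,1}\int r^{1/2}(au_x)^2G\,dt,\qquad\quad\text{(I)}\quad\mathcal O_G(u)=\int\!\!\int_\omega r^2N^3u^2G\,dx\,dt .$$

The following condition is needed only for a gradient term.

**(P)** There are $C>0$ and $K\in[0,2)$, with $K<1$ in the weak case, such that
$$C^{-1}a(y)\le a(x)\le C\big(d(x)/d(y)\big)^Ka(y)$$
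whenever $y$ lies strictly between $x_0$ and $x$.

Every coefficient allowed in [FM1] satisfies (P). So does its product with any measurable function bounded between two positive constants. Condition (P) implies $d/a\in L^p$ for some $p>1$.

**Theorem 1.** *Assume* (H) *and choose* (B) *or* (I). *There are $\varepsilon,C>0$, depending only on $a,x_0,\omega$, with the following property. For every $T>0$ and every $\varepsilon$-admissible pair there is a weight $G(t,x)$, continuous for $x\ne x_0$, such that*
$$e^{-CN(t)}\le G(t,x)\le e^{-N(t)}$$
*and, for all $u\in H^1(0,T;L^2)\cap L^2(0,T;D(A))$,*
$$\int_0^T\!\!\int_0^1\frac{u_t^2+(Au)^2+r^2u^2}{N}\,G\le C\int_0^T\!\!\int_0^1(Pu)^2G+C\,\mathcal O_G(u). \tag{1.5}$$
*In case* (B), *if* (P) *holds, one may add $r\,au_x^2$ to the numerator on the left.*

**Corollary 2.** *Suppose $\sum\sqrt{\beta_j}<\infty$, as is the case if $d/a\in L^p$ for some $p>1$. Let $\Theta=[t(T-t)]^{-m}$, $m\ge1$. For each large $s$ there is a weight $e^{-Cs\Theta}\le G\le e^{-s\Theta}$ such that*
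$$\iint\Big(\frac{u_t^2+(Au)^2}{s\Theta}+s^3\Theta^3u^2\Big)G\le C\iint(Pu)^2G+C\sum_{x=0,1}\int_0^Ts\Theta(au_x)^2G\,dt .$$
*Under* (P) *one may add $s\Theta\,au_x^2$ in the bracket on the left.*

Thus, under (P), every term of (1.2) is recovered with no regularity of $a$, and the vanishing factor $d^2/a$ is replaced by $1$. Our weight differs from that of [FM1]: it is built from solutions of an ODE and is not of separated form.

**Corollary 3.** *Assume* (H). *For every $T>0$ and $\gamma\in L^\infty((0,T)\times(0,1))$, all solutions of $Pu+\gamma u=0$ with $L^2$ initial data satisfy*
$$\|u(T)\|^2\le C_{\rm obs}\int_0^T\!\!\int_\omega u^2. \tag{1.6}$$
*If $\sum\sqrt{\beta_j}<\infty$, one can take $C_{\rm obs}=\exp\big(C(1+T^{-1}+\|\gamma\|_\infty^{2/3}+T\|\gamma\|_\infty)\big)$.*

By duality this gives null controllability from $\omega$. The constant has the form found for the heat equation in [FZ].

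To state the sharpness result, let $h(x)=\int_0^x\alpha$ for $x<x_0$ and $h(x)=\int_x^1\alpha$ for $x>x_0$. Put
$$\kappa=\limsup_{x\to x_0}\ h(x)\,d\log(1/d).$$

**Theorem 4.** *Consider the strong case, without assuming* (H), *and let $x_0\notin\overline\omega$.*

(a) *If* (1.6) *holds for some real bounded $\gamma$, then $d/a\in L^1$ and $T\ge\kappa/2$.*

(b) *If $d/a\in L^1$ and $T>2\kappa$, then* (1.6) *holds for $\gamma=0$.*

*Hence, for $\gamma=0$, observability holds in every time if and only if $d/a\in L^1$ and $\kappa=0$.*

**The endpoint $K=2$.** Suppose that $F=d^2/a$ is a nondecreasing function of $d$ on each side. This is the case $K=2$, excluded in [FM1, FM2]. For small $\delta$, each side contributes at most $F(\delta)+\delta\int_{\{d>\delta\}}\alpha$ to $\beta(\delta)$, so (H) is equivalent to $d/a\in L^1$. In this class, when $x_0\notin\overline\omega$, (H) is therefore *necessary and sufficient* for (1.6), for every $T$ and every real bounded potential. For example, $a=d^2\log^p(2/d)$ is observable exactly when $p>1$.

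**A positive minimal time.** Let $\delta_j=e^{-2^j}$ and
$$\frac1a=1+\sum_{j\ge1}\frac{\mathbf 1_{\{\delta_j<d<2\delta_j\}}}{\delta_j^2\log(1/\delta_j)}.$$
Then $d/a\in L^1$ and $\kappa=1$. For $\gamma=0$ and $x_0\notin\overline\omega$, the minimal observability time lies in $[1/2,2]$.

We do not know whether the two conditions of Theorem 4 suffice for all bounded potentials when (H) fails.

### Method

The weight is the reciprocal of an average of Wronskians of complex solutions of $(a\phi')'=\zeta\phi$. It admits a multiplier inequality in which $a$ is never differentiated. We prove the estimate for constant $r,N$ and then glue in time.

Several ingredients are classical: convexification of Carleman weights, the singular time weights of [FI], positivity of the imaginary part of Weyl's function, and the Brascamp–Lieb variance bound. Theorem 4(b) uses the moment method [FR].

## 2. Preliminaries

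Constants $C,c>0$ depend only on $a,x_0,\omega$ unless stated otherwise.

A *ray* is an oriented subinterval of $[0,1]$, parametrised by the distance $x\in[0,L]$ from its origin. Fluxes on a ray are computed in this coordinate. We divide $[0,1]$ into rays as follows.

- In case (B), take the two rays from $0$ and from $1$ to $x_0$.
- In case (I), call $y\in(0,1)\setminus\{x_0\}$ *good* if it is a density point of $\omega$ and a Lebesgue point of $\alpha$. In the weak case take the rays from one good point to $0$ and to $1$. In the strong case take a good point on each side of $x_0$, and the two rays from it to the ends of that side.

A ray is *singular* if we are in the strong case and it ends at $x_0$. Otherwise it is *regular*, and $\alpha\in L^1(0,L)$.

On a singular ray, assuming $d/a\in L^1$, put
$$M(p)=\sup_{p<x<L}(L-x)\int_p^x\alpha,\qquad\rho(p)=\int_p^L(L-x)\alpha\,dx .$$
The function $M$ is positive, continuous and nonincreasing, and $M(p)\le\min\{\beta(L-p),\rho(p)\}$. The weighted Hardy inequality [M] states that
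$$S_pF(x)=\int_p^x\sqrt\alpha\,F\qquad\text{satisfies}\qquad\|S_p\|^2_{L^2(p,L)\to L^2(p,L)}\le4M(p). \tag{2.1}$$

Suppose $\phi'=\alpha\psi$ and $\psi'=\zeta\phi$ with $|\zeta|\le4r$. By Gronwall's lemma, for every $\mu>0$ the quantity $|\phi|+\mu|\psi|$ changes on an interval $I$ by at most the factor
$$\exp\Big(\mu^{-1}\int_I\alpha+4r\mu|I|\Big). \tag{2.2}$$

**Lemma 5.** *Let $I$ have length $\ell$, and let $R=\int_I\alpha<\infty$. Suppose that the integral of $\alpha$ over the middle third of $I$ is at least $\theta R$, and that $\Omega\subset I$ fills at least half of each outer third. If $u'=\alpha v$, with complex values allowed, then*
$$\sup_I\,(|u|^2+R^2|v|^2)\le C_\theta\Big(\ell^{-1}\int_{\Omega}|u|^2+R^2\ell\int_I|v'|^2\Big).$$

*Proof.* Choose $y_1,y_2$ in the two outer thirds with $|u(y_i)|^2\le6\ell^{-1}\int_\Omega|u|^2$. For $x\in I$,
$$\theta R|v(x)|\le|u(y_2)-u(y_1)|+R\sqrt\ell\,\|v'\|_{L^2(I)},\qquad|u(x)|\le|u(y_1)|+R\sup_I|v|.\qquad\square$$

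The lemma applies to every sufficiently short interval with a good endpoint, with $\Omega=\omega\cap I$, $\theta=1/4$ and $c\ell\le R\le C\ell$.

## 3. The weight for constant $r$ and $N$

In Sections 3 and 4 we assume (H), and $r\ge r_0$ and $N\ge n(r)$ are constants, with $r_0$ large.

On a regular ray put $b=L$. On a singular ray choose $p$ with $M(p)=1/(16r)$ and put $b=(p+L)/2$.

Let $\zeta:[0,b]\to\mathbb C$ be measurable, with $|\zeta|\le4r$ and $\operatorname{Im}\zeta\ge0$. Solve
$$\phi'=\alpha\psi,\qquad\psi'=\zeta\phi,\qquad\phi(0)=1,\qquad\psi(0)=i\sqrt r,$$
and put $w=\operatorname{Im}(\bar\phi\psi)$. Since $w'=\operatorname{Im}\zeta\,|\phi|^2$, we have $w\ge\sqrt r$. Hence $\phi\ne0$ and
$$q:=\operatorname{Im}(\psi/\phi)=w/|\phi|^2>0.$$

**Lemma 6.** *On $[0,b]$ we have $\big|\log|\phi|\big|+\log w\le C_0\,n(r)$.*

*Proof.* Since $1\le w\le|\phi\psi|$, it suffices to prove $|\phi|+|\psi|\le e^{Cn(r)}$. On a regular ray, use (2.2) with $\mu=r^{-1/2}$.

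On a singular ray let
$$I_j=\{x\in[0,b]:2^{-j-1}<L-x\le2^{-j}\},\qquad\mu_j=2^j\sqrt{\beta_j/r}.$$
Since $\int_{I_j}\alpha\le2^{j+1}\beta_j$, the exponent in (2.2) is at most $4\sqrt{r\beta_j}$. Passing from $\mu_j$ to $\mu_{j+1}\le2\mu_j$ costs at most a factor $2$.

If $I_j\neq\emptyset$, then $2^{1-j}\ge L-p$, so $r\beta_j\ge rM(p)=1/16$. Therefore
$$\sum_{I_j\ne\emptyset}\big(4\sqrt{r\beta_j}+\log2\big)\le Cn(r).$$
The initial value of $|\phi|+\mu_j|\psi|$ is at most $C$, and every $\mu_j$ used is at least $1/(4r)$. The bound follows. $\square$

Write $w^0,q^0$ for the functions associated with $\zeta\equiv ir$. Define
$$\tau(x)=2r-\frac r{C_0N}\log\frac{w^0(x)}{\sqrt r}.$$
Then
$$r\le\tau\le2r,\qquad\tau(0)=2r,\qquad-\tau'=\frac{r^2}{C_0Nq^0}. \tag{3.1}$$
For $\sigma\in[-r,r]$, a subscript $\sigma$ refers to $\zeta(x)=\sigma+i\tau(x)$.

**Lemma 7.** *On $[0,b]$ we have $q_\sigma\ge cq^0$ and $|\partial_\sigma^2\log w_\sigma|\le CN/r^2$.*

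*Proof.* Fix $x$. For complex $z$ within distance $1/2$ of $[0,1]$, the function $\zeta_z=ir+z(\sigma+i\tau-ir)$ satisfies $|\zeta_z|\le4r$ and $\operatorname{Im}\zeta_z>0$. The corresponding $\phi(x),\psi(x)$ are holomorphic in $z$, so $q(x)$ is positive and harmonic in $z$. Harnack's inequality between $z=0$ and $z=1$ gives the first claim.

Next take $\zeta=\sigma+z+i\tau$ with $|z|<r$. Then $\log|\phi(x)|$ is harmonic in $z$ and bounded by $C_0N$, so its second derivatives at $0$ are $O(N/r^2)$. Since $q(x)$ is positive and harmonic, the second derivatives of $\log q(x)$ at $0$ are $O(r^{-2})$. Finally, $\log w=2\log|\phi|+\log q$. $\square$

Put $x_*=b$ in case (B) and $x_*=0$ in case (I). Let $\Lambda$ be a large constant, the same on all rays. Until $\Lambda$ is fixed in Section 4, the constants $C,c$ do not depend on it. On $[-r,r]$ define
$$d\nu_t(\sigma)=\frac{\exp(2\sigma t-\Lambda N\sigma^2/r^2)}{r\,w_\sigma(x_*)}\,d\sigma .$$
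On $\mathbb R\times[0,b]$ define real functions $X,Y,Z,W$ by
$$X=\int|\phi_\sigma|^2d\nu_t,\qquad Z=\int|\psi_\sigma|^2d\nu_t,\qquad Y+iW=\int\bar\phi_\sigma\psi_\sigma\,d\nu_t .$$
They are smooth in $t$ and absolutely continuous in $x$. The ODE gives
$$W_x=\tau X,\quad X_x=2\alpha Y,\quad Y_x=\alpha Z+\tfrac12X_t,\quad Z_x=Y_t+2\tau W. \tag{3.2}$$
The Cauchy–Schwarz inequality and Lemma 7 give
$$XZ-Y^2\ge W^2,\qquad W\ge cq^0X. \tag{3.3}$$

Set
$$g=1/W,\qquad k=W_t/(2W).$$
On a singular ray, extend $g$ and $k$ to $x>b$ by their values at $b$. The function $g$ is our weight. It is nonincreasing along each ray.

**Lemma 8.** *If $\Lambda$ is large, then $|k|\le r$ and $\frac12k_t\le r^2/(\Lambda N)$.*

*Proof.* The quantities $k$ and $\frac12k_t$ are the mean and variance of $\sigma$ under the probability measure $w_\sigma(x)\,d\nu_t/W=e^{-U(\sigma)}d\sigma$. In particular $|k|\le r$.

By Lemma 7, $U''\ge\Lambda N/r^2$ when $\Lambda$ is large. Let $\sigma_0$ minimise $U$ on $[-r,r]$. Integration by parts gives
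$$\frac{\Lambda N}{r^2}\int(\sigma-\sigma_0)^2e^{-U}\le\int(\sigma-\sigma_0)U'e^{-U}=1-\big[(\sigma-\sigma_0)e^{-U}\big]_{-r}^r\le1.\qquad\square$$

The function
$$W(t,x_*)=\int_{-1}^1e^{2rty-\Lambda Ny^2}dy \tag{3.4}$$
is the same on all rays. It lies between $\frac12e^{r|t|-\Lambda N}$ and $2e^{2r|t|}$. Since $1\le w_\sigma\le e^{C_0N}$, there is $C_1=C_1(\Lambda)$ such that
$$e^{-2r|t|-C_1N}\le g(t,x)\le e^{-r|t|+C_1N}. \tag{3.5}$$

## 4. The estimate for constant $r$ and $N$

**Proposition 9.** *For suitable $\Lambda$ and $r_0$, every $u\in H^1(\mathbb R;L^2)\cap L^2(\mathbb R;D(A))$ with compact support in time satisfies*
$$\frac1N\iint g\,\big(u_t^2+(Au)^2+r^2u^2\big)\le C\iint g\,(Pu)^2+C\,\mathcal O_g(u).$$
*In case* (B), *under* (P), *one may add $r\,au_x^2$ in the bracket on the left.*

*Proof.* By mollification in time we may assume $u\in C_c^\infty(\mathbb R;D(A))$. Write $f=Pu$. On each ray,
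$$u_x=\alpha v,\qquad v_x=u_t-f.$$

**Step 1: the multiplier inequality.** For $x<b$ define
$$D=u_t-ku,\qquad E=\tau g(Xv-Yu),\qquad Q=Zu^2-2Yuv+Xv^2,$$
$$\mathcal F=gvD-\tfrac12\tau g^2Q .$$
Since $XQ=(Xv-Yu)^2+(XZ-Y^2)u^2$, (3.3) gives
$$\tau^2g^2XQ\ge E^2+\tau^2u^2. \tag{4.1}$$

From the definitions and (3.2),
$$g_t=-2kg,\qquad g_x=-\tau g^2X,\qquad k_x=\tfrac12\tau gX_t-\tau kgX,$$
$$Q_x=(Y_t+2\tau W)u^2-X_tuv+2(Xv-Yu)v_x .$$
Consequently,
$$(gvD)_x=\tfrac12(g\alpha v^2)_t+gv_xD-\tau g^2Xv(D-ku)-\tfrac12\tau g^2X_tuv,$$
$$-\tfrac12(\tau g^2Q)_x=-\tfrac12\tau'g^2Q+g\big(\tau^2g^2XQ-\tau^2u^2\big)-gEv_x-\tfrac12\tau g^2Y_tu^2+\tfrac12\tau g^2X_tuv .$$

Add these two lines and apply (4.1). Substitute $\tau gXv=E+\tau gYu$ and $v_x=D+ku-f$, and use the identities
$$v_x(D-E)-E(D-ku)+E^2=(D-E)^2-f(D-E)+kuD,$$
$$gkuD=\tfrac12(kgu^2)_t-\tfrac12k_tgu^2,$$
$$\tau g^2Yu(D-ku)+\tfrac12\tau g^2Y_tu^2=\tfrac12(\tau g^2Yu^2)_t .$$
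The result is
$$\mathcal F_x\ge\tfrac12\big(g\alpha v^2+kgu^2-\tau g^2Yu^2\big)_t+g\big[(D-E)^2-f(D-E)\big]-\tfrac12k_tgu^2-\tfrac12\tau'g^2Q. \tag{4.2}$$
By (4.1), (3.1) and (3.3), the last term satisfies
$$-\tfrac12\tau'g^2Q\ge\frac{-\tau'}{2\tau^2}\,\frac WX\,g\,(E^2+\tau^2u^2)\ge\frac cN\,g\,(E^2+r^2u^2). \tag{4.3}$$

For $x>b$ put $D=u_t-ku$, $E=0$ and $\mathcal F=gvD$. There $g_x=k_x=0$, so
$$\mathcal F_x=\tfrac12(g\alpha v^2+kgu^2)_t+g(D^2-fD)-\tfrac12k_tgu^2. \tag{4.4}$$

**Step 2: integration.** Integrate (4.2) and (4.4) in $t$ and $x$, and sum over the rays.

The endpoint terms $gvD$ vanish at the Dirichlet endpoints. They vanish at singular ends by (1.1). At any other junction they cancel: the two fluxes have opposite signs, while $g$ and $k$ agree by (3.4).

The term $-\frac12\tau g^2Q$ at $x=b$ is nonpositive and can be dropped. At $x=0$ we have $Y=0$, $Z=rX$, $W=\sqrt rX$ and $\tau=2r$. Using (4.3) and Lemma 8, we obtain
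$$\frac12\iint g(D-E)^2+\frac cN\iint_{x<b}g(E^2+r^2u^2)\le\frac12\iint gf^2+\frac{r^2}{\Lambda N}\iint gu^2+\mathcal B, \tag{4.5}$$
where
$$\mathcal B=\sum_{\rm rays}\int\sqrt r\,g\,(ru^2+v^2)\big|_{x=0}\,dt .$$

**Step 3: the singular ends.** Fix $t$ and a singular ray. Since $v(L)=0$, we have $u-u(p)=-S_pS_p^*v_x$ on $(p,L)$. By (2.1), in $L^2$ norms,
$$\|u-u(p)\|_{(p,L)}\le\frac1{4r}\|v_x\|_{(p,L)}.$$
The intervals $(p,b)$ and $(b,L)$ have equal length, so
$$r\|u\|_{(b,L)}\le r\|u\|_{(p,b)}+\tfrac12\|v_x\|_{(p,L)}.$$
Inserting $|v_x|\le|D|+r|u|+|f|$ gives
$$r\|u\|_{(b,L)}\le3r\|u\|_{(p,b)}+\|D\|_{(p,L)}+\|f\|_{(p,L)} .$$

Square this and multiply by $g(t,b)$, which is the minimum of $g(t,\cdot)$ on the ray. It follows that
$$\mathcal I:=\iint g\,(u_t^2+v_x^2+E^2+r^2u^2)\le C\iint g\big((D-E)^2+f^2\big)+C\iint_{x<b}g(E^2+r^2u^2).$$
By (4.5), $\mathcal I/N\le C\iint gf^2+C\mathcal B+C\mathcal I/(\Lambda N)$. We now fix $\Lambda$ large and conclude that
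$$\mathcal I/N\le C\iint gf^2+C\mathcal B. \tag{4.6}$$
In case (B), $u$ vanishes at the origins, so $\mathcal B=\mathcal O_g(u)$.

**Step 4: case (I).** Let $\ell=\vartheta r^{-1/2}/N$, with $0<\vartheta<1$ small. By (2.2) with $\mu=r^{-1/2}$, we have $w_\sigma\le C\sqrt r=Cw_\sigma(0)$ on $[0,\ell]$. Hence $g(t,0)\le Cg(t,x)$ there.

Since $r\ell^2\le1$, Lemma 5 gives
$$\sqrt r\,(ru^2+v^2)\big|_{x=0}\le C\sqrt r\,\ell^{-3}\int_{\omega\cap[0,\ell]}u^2+C\sqrt r\,\ell\int_0^\ell v_x^2 .$$
Thus $\mathcal B\le C\vartheta^{-3}\mathcal O_g(u)+C\vartheta\,\mathcal I/N$. For small $\vartheta$ the last term is absorbed in (4.6).

**Step 5: the gradient term.** Assume (P) and case (B). We first show that
$$|\phi_\sigma\psi_\sigma|(x)\le Cw_\sigma(x)\qquad(0\le x\le b). \tag{4.7}$$
On each ray, (P) reads
$$C^{-1}\alpha(z)\le\alpha(y)\le C\Big(\frac{L-z}{L-y}\Big)^K\alpha(z)\qquad(0<z<y<L).$$
In particular $c\le\alpha\le C$ on $(0,L/2)$. If $rx\int_0^x\alpha\le1$, then $x\le Cr^{-1/2}$, and (4.7) follows from (2.2) and $w_\sigma\ge\sqrt r$.

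Otherwise choose $I=[x-\ell,x]$ with $r\ell R=1$, where $R=\int_I\alpha$. We check that the middle third of $I$ carries at least $cR$.

- *Weak case.* For $z$ in the middle third and $y\in I$, we have $\alpha(y)\le C\alpha(z)\big(\ell/(x-y)\big)^K$. Since $K<1$, this gives $R\le C\ell\alpha(z)$. Now integrate in $z$.
- *Strong case.* Here $d=L-x\ge(L-p)/2$. Since $K<2$, we have $1/(16r)\le\rho(p)\le Cd^2\alpha(x)$. If $\ell>d$, then $1=r\ell R\ge cr\ell d\,\alpha(x)\ge c\ell/d$. So $\ell\le Cd$ in all cases, and $\alpha$ is comparable to $\alpha(x)$ on $I$.

Lemma 5 with $\Omega=I$, together with $|\psi_\sigma'|\le4r|\phi_\sigma|$, now gives
$$|\phi_\sigma\psi_\sigma|(x)\le\frac C{R\ell}\int_I|\phi_\sigma|^2=Cr\int_I|\phi_\sigma|^2\le Cw_\sigma(x).$$
This proves (4.7), and hence $g|Y|\le C$.

Finally, integrate
$$(guv)_x=g\alpha v^2+guv_x-gu(E+\tau gYu)\mathbf 1_{x<b}$$
over both rays. The endpoint terms vanish or cancel as in Step 2. Therefore
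$$r\iint g\,au_x^2\le C\iint g\,\big(r|u||v_x|+r|u||E|+r^2u^2\big)\le C\mathcal I.\qquad\square$$

## 5. Proof of Theorem 1 and its corollaries

**Proof of Theorem 1.** Let $(r,N)$ be $\varepsilon$-admissible, and put $\xi(t)=\int_{T/2}^tr/N$. The functions $\log r$, $\log N$ and $\log(N/r)$ are $\varepsilon$-Lipschitz in the variable $\xi$. Since $r\to\infty$ at both ends, $\xi$ maps $(0,T)$ onto $\mathbb R$. For $j\in\mathbb Z$ put
$$t_j=\xi^{-1}(j),\qquad r_j=r(t_j),\qquad N_j=N(t_j),\qquad\ell_j=N_j/r_j .$$

Fix an integer $J\ge8C_1+16$, and take $\varepsilon\le1/r_0$ with $e^{4J\varepsilon}\le2$. On $\{|\xi-j|\le4J\}$, each of $r$, $N$ and $N/r$ is within a factor $2$ of its value at $t_j$. Hence this set contains $\{|t-t_j|\le2J\ell_j\}$. Also, $|\xi-j|\le\frac12$ implies $|t-t_j|\le\ell_j$.

Choose Lipschitz cutoffs $0\le\chi_j\le1$ that equal $1$ for $|t-t_j|\le J\ell_j$, vanish for $|t-t_j|\ge2J\ell_j$, and satisfy $|\chi_j'|\le1/\ell_j$. At most $8J+1$ of their supports contain any given time.

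Let $g_j$ be the weight of Proposition 9 for $(r_j,N_j)$, and set
$$G_j(t,x)=e^{-(C_1+2)N_j}g_j(t-t_j,x),\qquad G=\sum_j\chi_j^2G_j .$$
By (3.5), using for the lower bound an index with $|\xi(t)-j|\le\frac12$,
$$e^{-(4C_1+8)N}\le G\le(8J+1)e^{-N}.$$
Where $\chi_j'\ne0$, (3.5) gives $G_j\le e^{-JN_j}\le e^{-JN/2}\le G$. Hence
$$\sum_j(\chi_j')^2G_j\le C\,(r/N)^2G. \tag{5.1}$$

Apply Proposition 9 to $\chi_ju$ with the weight $G_j$, and sum over $j$. We have
$$P(\chi_ju)=\chi_jPu+\chi_j'u,\qquad\chi_ju_t=(\chi_ju)_t-\chi_j'u.$$
By (5.1), we obtain (1.5), including the gradient term when applicable, with the additional term
$$C\iint r^2N^{-2}u^2G$$
on the right. This term is finite because $r\le N^2$. The constant $C$ does not depend on $\varepsilon$, and $N\ge\varepsilon^{-1/2}$. For small $\varepsilon$ the term is therefore absorbed by $\iint r^2N^{-1}u^2G$. Dividing $G$ by $8J+1$ completes the proof. $\square$

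**Proof of Corollary 2.** Take $r=(s\Theta)^2$ and $N=\big(1+\sum\sqrt{\beta_j}\big)s\Theta$. Then $N\ge n(r)$ and
$$\frac{|r'|}r+\frac{|N'|}N\le\frac{3mT}{t(T-t)}.$$
So the pair is $\varepsilon$-admissible for large $s$. For $m=1$, it suffices that $s\ge C(T+T^2)$. $\square$

**Proof of Corollary 3.** By density we may assume $u(0)\in V$, so that $u$ has the regularity required in Theorem 1. Use case (I) with the pair (1.4). Since $n(r)=o(r)$, for large $s$ we have $r^2/N\ge1+2C\|\gamma\|_\infty^2$, and the potential is absorbed.

The function $r^2N^3G\le N^7e^{-N}$ is bounded. Hence
$$\int_{T/4}^{3T/4}\|u(t)\|^2dt\le C\exp\Big(C\max_{[T/4,3T/4]}N\Big)\int_0^T\!\!\int_\omega u^2.$$
Combining this with $\|u(T)\|\le e^{T\|\gamma\|_\infty}\|u(t)\|$ proves (1.6). For the explicit constant, use the pair from Corollary 2 with $m=1$ and $s=C(T+T^2+T^2\|\gamma\|_\infty^{2/3})$. $\square$

## 6. Proof of Theorem 4

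The two sides of $x_0$ decouple, so we work on $(0,L)$ with $L=x_0$. Note that $\int_0^Lh=\int_0^Ld/a$. In this section constants may also depend on $T$ and $\gamma$.

### Necessity

The form $\int au'^2$ is a Dirichlet form, so $e^{tA}$ is sub-Markovian. For nonnegative data, the solutions with and without potential differ by a factor at most $e^{T\|\gamma\|_\infty}$. Thus (1.6) holds for nonnegative solutions of $Pu=0$.

Fix $y<L$. Let $u_0=\min\{h,h(y)\}\in V$ and $u(t)=e^{tA}u_0$. For $z\in V$ we have $\int au_0'z'=z(y)$. Hence, for bounded $z\ge0$ and $t>0$,
$$\frac d{dt}\langle u(t),z\rangle=-(e^{tA}z)(y)\in[-\|z\|_\infty,0].$$
This gives $0\le u(t)\le u_0\le h$ and $\int u(T)\ge\int u_0-T$.

Since $h$ is bounded on $\omega$, (1.6) bounds $\|u(T)\|$ uniformly in $y$. Letting $y\to L$ shows that $h\in L^1$.

Jensen's inequality for the spectral measure of $u_0$ gives
$$\|u(T)\|^2\ge\|u_0\|^2\exp\big(-2Th(y)/\|u_0\|^2\big).$$
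With $d=L-y$ we have $\|u_0\|^2\ge d\,h(y)^2$. So $d\,h(y)^2\exp\big(-2T/(d\,h(y))\big)$ is bounded.

Suppose that $h(y)\,d\log(1/d)\ge\kappa'>0$ along a sequence $d\to0$. Then $d^{2T/\kappa'-1}\log^{-2}(1/d)$ is bounded along this sequence, which forces $\kappa'\le2T$. This proves (a).

### Sufficiency

Assume $\rho(0)<\infty$ and $T>2\kappa$.

**Step 1: a product formula.** This formula is classical for Krein strings; we include the proof. For $z\in\mathbb C$ solve
$$\eta(x,z)=1+z\int_x^L\alpha(y)\int_y^L\eta(y',z)\,dy'\,dy$$
by iteration. The solution is entire in $z$ and satisfies
$$(a\eta')'=z\eta,\qquad|\eta(x,z)|\le e^{|z|\rho(x)},\qquad a\eta'=O(L-x),\qquad\partial_z\eta(x,0)=\rho(x).$$

Consider $-\partial(a\,\partial)$ on $(x,L)$, with the Dirichlet condition at $x$ and the natural condition at $L$. Its inverse is $S_xS_x^*$, which has trace $\rho(x)$. So its eigenvalues satisfy $\sum_j1/\lambda_j(x)=\rho(x)$.

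The zeros of $\eta(x,\cdot)$ are exactly the numbers $-\lambda_j(x)$. To see this, note that for every $e\in L^2$ the product $a\eta'e$ tends to $0$ along some sequence approaching $L$. So if $\eta(x,z)=0$, integration by parts shows that $\eta$ is an eigenfunction. Conversely, by (1.1), an eigenfunction has zero Wronskian with the corresponding $\eta$.

At such a zero, differentiating the ODE in $z$ and applying Green's formula gives
$$\partial_z\eta(x,z)\,(a\eta')(x,z)=\int_x^L\eta^2>0. \tag{6.1}$$
The zeros are therefore simple. Hadamard's factorisation theorem yields
$$\eta(x,z)=\prod_j\big(1+z/\lambda_j(x)\big). \tag{6.2}$$
There is no exponential factor, because both sides have value $1$ and derivative $\rho(x)$ at $z=0$.

Write $\lambda_j=\lambda_j(0)$ and $\Delta=\eta(0,\cdot)$. Let $e_j=e_j(L)\,\eta(\cdot,-\lambda_j)$ be the normalised eigenfunctions. By (6.1) and (6.2),
$$|\Delta'(-\lambda_j)|\,|(ae_j')(0)|=\frac1{|e_j(L)|},\qquad\Delta(\lambda_j)=e^{o(\lambda_j)}. \tag{6.3}$$

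**Step 2: the Fourier coefficients.** We use two classical facts about distinct $\lambda_j>0$ with $\sum1/\lambda_j<\infty$; see [S] and [FR].

- The norms of $L^2(0,T)$ and $L^2(0,\infty)$ are equivalent on the span of the functions $e^{-\lambda_jt}$.
- The distance in $L^2(0,\infty)$ from $e^{-\lambda_jt}$ to the span of the others is $(2\lambda_j)^{-1/2}\prod_{l\ne j}|\lambda_l-\lambda_j|/(\lambda_l+\lambda_j)$.

By (6.2), this distance equals $\sqrt{2\lambda_j}\,|\Delta'(-\lambda_j)|/\Delta(\lambda_j)$.

By density it suffices to treat finite sums $u=\sum c_je^{-\lambda_jt}e_j$. Write $\mathcal N=\|u\|_{L^2((0,T)\times\omega)}$. Applying the two facts for each $x\in\omega$ and integrating, we get
$$|c_j|\,\|e_j\|_{L^2(\omega)}\,|\Delta'(-\lambda_j)|\le C\,\Delta(\lambda_j)\,\mathcal N .$$

Apply Lemma 5 to $e_j$ at a good point, with $\ell=\vartheta(1+\lambda_j)^{-1/2}$. The last term in that lemma is at most $C\vartheta^4\sup_I|e_j|^2$, and is absorbed for small $\vartheta$. Propagating to $x=0$ by (2.2) gives
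$$|(ae_j')(0)|\le Ce^{C\sqrt{\lambda_j}}\|e_j\|_{L^2(\omega)}.$$
Together with (6.3), these estimates yield
$$|c_j|\le Ce^{o(\lambda_j)}\,|e_j(L)|\,\mathcal N. \tag{6.4}$$

**Step 3: the size of $e_j(L)$.** Fix $\theta\in(0,1)$ with $2\kappa/\theta<T$. For large $j$ choose $p_j$ with $M(p_j)=\theta/(4\lambda_j)$. Then $p_j\to L$.

By (2.1), $\lambda_1(p_j)\ge\lambda_j/\theta$. So (6.2) gives
$$\eta(p_j,-\lambda_j)\ge\exp\Big(-\frac{\lambda_j\rho(p_j)}{1-\theta}\Big)=e^{-o(\lambda_j)}.$$
By the Cauchy–Schwarz inequality, and since $h$ is increasing and integrable,
$$e_j(p_j)^2\le\lambda_jh(p_j)\le\frac{C\lambda_j}{L-p_j}.$$
By the definition of $\kappa$,
$$\frac\theta{4\lambda_j}=M(p_j)\le\sup_{x>p_j}(L-x)h(x)\le\frac{\kappa+o(1)}{\log\big(1/(L-p_j)\big)}.$$
These three estimates give
$$|e_j(L)|=\frac{|e_j(p_j)|}{\eta(p_j,-\lambda_j)}\le e^{(2\kappa/\theta+o(1))\lambda_j}.$$

Inserting this in (6.4), we obtain
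$$\|u(T)\|^2\le C\mathcal N^2\sum_je^{-2(T-2\kappa/\theta-o(1))\lambda_j}.$$
The series converges because $\sum1/\lambda_j<\infty$. This proves (b). $\square$
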